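\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\title{Simpler Decoding of Expander Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Cheng, Li and Ouyang proved that the code of any $(\alpha N,(1-\eps)D)$-expander with $\eps<1/4$ can be decoded in linear time from roughly $\frac{3\alpha}{16\eps}N$ adversarial errors. Their algorithm guesses the expansion of the error set in every round and chooses between two procedures according to the guess. We give a short, self-contained proof of this theorem with no guessing. Each round of our decoder flips a prescribed number of bits, namely those with the most unsatisfied checks. The analysis rests on one counting lemma, in which the expansion of the error set cancels out.

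We also include a short proof of their tight distance bound $\frac{\alpha}{2\eps}N$. Finally, if guessing is allowed, the same cancellation raises the linear-time decoding radius to roughly $\frac{2\alpha}{9\eps}N$, for every $\eps<1/3$.
\end{abstract}

\section{Introduction}

A bipartite graph with $N$ left vertices of degree $D$ is an $(\alpha N,(1-\eps)D)$-expander if every left set $S$ with $|S|\le\alpha N$ has at least $(1-\eps)D|S|$ neighbors. Reading the left vertices as bits and the right vertices as parity checks gives an expander code. Sipser and Spielman \cite{SS96} showed that for $\eps<1/4$, bit flipping corrects $(1-2\eps)\alpha N$ errors in such a code. For $\eps<1/3$, a radius of about $\frac{1-3\eps}{1-2\eps}\alpha N$ was later obtained by linear programming \cite{FMSSW07}, and then in linear time by Viderman \cite{Vid13}.

All of these radii are below $\alpha N$. Chen, Cheng, Li and Ouyang \cite{CCLO} showed that the distance is in fact about $\frac{\alpha}{2\eps}N$ or more, and their main algorithmic theorem corrects about $\frac{3\alpha}{16\eps}N$ errors in linear time when $\eps<1/4$. Its proof distinguishes two regimes. An error set that expands well is reduced by flipping, and one that expands poorly is covered by erasures. The decoder cannot see which regime it is in, or which flipping threshold is right, so it tries all sequences of approximate expansion values.

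\paragraph{Question:} \emph{Does a single flipping rule, chosen with no knowledge of the error set, reach the same radius?}

\subsection{Our Results}

\paragraph{Decoding algorithms.} Such a rule exists. Keep an upper bound $r$ on the number of errors, flip slightly more than $2r/3$ bits with the most unsatisfied checks, and lower $r$. After a constant number of rounds, the remaining errors are within the classical radius. This gives our new proof of \cite[Theorem 1.2]{CCLO}.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:intro_main}
For $\eps<1/4$ and any constant $\eta>0$, the code of every $(\alpha N,(1-\eps)D)$-expander can be decoded in linear time from $(\frac{3\alpha}{16\eps}-\eta)N$ errors.
\end{theorem}

As in \cite{CCLO}, the decoder is deterministic and the right degrees are arbitrary. We use no lemma of \cite{CCLO} without proving it. Like them, we finish with Viderman's decoder, but a weak form of it is enough, and we prove that too.

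A variant of the argument gives a stronger result, at the price of a search over thresholds. It exceeds every unique decoding radius of \cite{CCLO} (see Table~\ref{tab}) and covers $1/4\le\eps<1/3$, a range they left open.

\begin{theorem}[Informal version of Theorem~\ref{thm:improved}]
For $\eps<1/3$ and any constant $\eta>0$, the code of every $(\alpha N,(1-\eps)D)$-expander can be decoded in linear time from $(\frac{2\alpha}{9\eps}-\eta)N$ errors.
\end{theorem}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|}
\hline
Range of $\eps$ & $(0,\frac{3-2\sqrt2}{2})$ & $[\frac{3-2\sqrt2}{2},\frac18)$ & $[\frac18,\frac14)$ & $[\frac14,\frac13)$\\ \hline
Earlier radius \cite{CCLO,Vid13} & $\frac{\sqrt2-1}{2\eps}$ & $\frac{1-2\eps}{4\eps}$ & $\frac{3}{16\eps}$ & $\frac{1-3\eps}{1-2\eps}$\\ \hline
Theorem~\ref{thm:main} (no guessing) & $\frac{3}{16\eps}$ & $\frac{3}{16\eps}$ & $\frac{3}{16\eps}$ & --\\ \hline
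Theorem~\ref{thm:improved} & $\frac{2}{9\eps}$ & $\frac{2}{9\eps}$ & $\frac{2}{9\eps}$ & $\frac{2}{9\eps}$\\ \hline
\end{tabular}
\caption{Linear-time decoding radii in units of $\alpha N$, up to an arbitrarily small loss.}
\label{tab}
\end{table}

\paragraph{Distance of expander codes.} Along the way we recover \cite[Theorem 1.1]{CCLO}.

\begin{theorem}[Informal version of Theorems~\ref{thm:dist} and~\ref{thm:tight}]
For $\eps<1/2$, the code of every $(\alpha N,(1-\eps)D)$-expander has distance at least $\frac{\alpha}{2\eps}N-\frac1\eps$, and the constant $\frac1{2\eps}$ cannot be increased.
\end{theorem}

The example showing tightness is theirs, and we include it only for completeness. We do not treat their list-decoding bound.

\subsection{Related Work}

The closest work is \cite{CCLO}, and we know of no simpler proof of Theorem~\ref{thm:intro_main} than the one given there. The size-expansion tradeoff (Lemma~\ref{lem:tradeoff}) is due to them, as is the plan of flipping for a constant number of rounds before calling Viderman's decoder. What is new here is the flipping step and its analysis. Recent work of Ostrev \cite{Ost26} on quantum expander codes still takes \cite{CCLO} as the classical benchmark, and points to the repeated guessing as its cost.

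Bit flipping goes back to Gallager \cite{Gal63}, and the estimates in Fact~\ref{fact:count} are standard since \cite{SS96}. Updating a fixed number of top-ranked coordinates is a familiar idea in compressed sensing, for example in the sparse matching pursuit of Berinde, Indyk and Ru\v{z}i\'c \cite{BIR08}.

For Tanner codes, Cheng, Ouyang, Shangguan and Shen \cite{COSS24} show that some vote count is a good one to flip, and then search over sequences of vote counts. Section~\ref{sec:improved} follows this pattern. Zhou and Guo \cite{ZG25} improve their results and extend the distance bound of \cite{CCLO}. The flipping decoders in these two papers need an inner code of distance greater than $2$, so they do not apply to parity checks.

\subsection{Technique Overview}

Let $F$ be the set of errors, and rank all bits by their number of unsatisfied checks.

\paragraph{The cancellation.} Suppose that $k$ correct bits, forming a set $B$, rank above $2k$ corrupted bits. Let $c=D|F|-|\Gamma(F)|$, where $\Gamma(F)$ is the neighbor set of $F$. At most $2c$ edges of the $2k$ corrupted bits lead to satisfied checks, so at most $c$ edges of $B$ do. Hence $B$ adds at most $c$ new neighbors to $\Gamma(F)$, and
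\[
|\Gamma(F\cup B)|\le|\Gamma(F)|+c=D|F|.
\]
The unknown $c$, which is in effect the quantity guessed in \cite{CCLO}, has disappeared.

\paragraph{The radius.} For $k=|F|/3$, this would be a set of size $\frac43|F|$ with expansion at most $\frac34D$. By the size-expansion tradeoff, such a set has size at least about $\frac{\alpha}{4\eps}N$. So when $|F|$ is somewhat below $\frac34\cdot\frac{\alpha}{4\eps}N$, most of the top $\frac23|F|$ bits are corrupted, and flipping them makes progress. It turns out that an upper bound on $|F|$ serves as well as $|F|$ itself.

\paragraph{Organization.} Section~\ref{sec:prelim} sets up notation, and Section~\ref{sec:dist} proves the tradeoff and the distance bounds. Section~\ref{sec:main} proves Theorem~\ref{thm:intro_main}; from Section~\ref{sec:dist} it needs only Lemma~\ref{lem:tradeoff}. Section~\ref{sec:improved} gives the larger radius, and Section~\ref{sec:open} lists open questions. Appendix~\ref{app} supplies two standard arguments.

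\section{Preliminary}\label{sec:prelim}

\paragraph{Graphs.} Throughout, $G$ is an $(\alpha N,(1-\eps)D)$-expander with a set $V_L$ of $N$ \emph{bits} on the left and $M<N$ \emph{checks} on the right. The parameters $\alpha>0$, $0<\eps<1/2$ and $D\ge2$ are constants, $N$ is sufficiently large, and $m:=\lfloor\alpha N\rfloor$. For $S\subseteq V_L$, let $\Gamma(S)$ be its neighbor set and let
\[
c(S):=D|S|-|\Gamma(S)|
\]
be its number of \emph{collisions}. Expansion says that $c(S)\le\eps D|S|$ whenever $|S|\le m$. An edge leaving $S$ is \emph{shared in $S$} if its check has at least two neighbors in $S$.

\paragraph{Codes.} A word in $\mathbf F_2^N$ satisfies a check if it has even weight on the neighbors of that check. The code of $G$ consists of the words that satisfy every check. During decoding, $F$ denotes the set of bits where the current word differs from the transmitted codeword. The \emph{score} $u(v)$ of a bit $v$ is its number of unsatisfied checks, and $u(S):=\sum_{v\in S}u(v)$.

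\begin{fact}\label{fact:count}
\leavevmode
\begin{enumerate}
\item For every $S\subseteq V_L$, at most $2c(S)$ edges are shared in $S$.
\item If $A\subseteq F$, then $u(A)\ge D|A|-2c(F)$.
\item If $B\subseteq V_L\setminus F$, then $u(B)\le c(F\cup B)-c(F)$.
\end{enumerate}
\end{fact}

\begin{proof}
A check with $j\ge2$ neighbors in $S$ accounts for $j-1$ collisions and $j\le2(j-1)$ shared edges, which gives (1). An edge leaving $F$ that is not shared in $F$ ends at an unsatisfied check, so (2) follows from (1). Every unsatisfied check lies in $\Gamma(F)$, so $|\Gamma(F\cup B)|\le|\Gamma(F)|+D|B|-u(B)$, which is (3).
\end{proof}

We finish decoding with the following weak form of Viderman's theorem, proved in Appendix~\ref{app}.

\begin{theorem}[\cite{Vid13}]\label{thm:viderman}
Let $\eps<1/3$. There is an algorithm that halts in time $O(DN)$ on every input, and returns the transmitted codeword whenever $|F|<(1-3\eps)m$.
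\end{theorem}

\section{Distance of Expander Codes}\label{sec:dist}

The three statements in this section are from \cite{CCLO}, with the error terms made explicit.

\begin{theorem}\label{thm:dist}
The code of $G$ has distance at least $1+\frac{m-1}{2\eps}\ge\frac{\alpha}{2\eps}N-\frac1\eps$.
\end{theorem}

\begin{theorem}\label{thm:tight}
For all $0<\eps<1/2$ and $\eta>0$ there are constants $D$ and $\alpha>0$ with the following property. For infinitely many $N$, some $(\alpha N,(1-\eps-\eta)D)$-expander with $N/2\le M\le2N/3$ has a code of distance at most $\frac{\alpha}{2\eps}N$.
\end{theorem}

The lower bound and both decoders use the size-expansion tradeoff, which we prove in Section~\ref{sec:tradeoff}.

\begin{lemma}\label{lem:tradeoff}
Let $\delta\ge\eps$ and $K(\delta):=1+\frac{\delta}{\eps}(m-1)$. Every $S\subseteq V_L$ with $|S|\le K(\delta)$ satisfies $c(S)\le\delta D|S|$, that is, $|\Gamma(S)|\ge(1-\delta)D|S|$.
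\end{lemma}

For $\delta\le1/2$ the conclusion fails for $S=V_L$, because $M<N\le(1-\delta)DN$. Hence $K(\delta)<N$ in this range.

\begin{proofof}{Theorem~\ref{thm:dist}}
If $S$ is the support of a nonzero codeword, then all $D|S|$ of its edges are shared, so $c(S)\ge D|S|/2$ by Fact~\ref{fact:count}(1). By Lemma~\ref{lem:tradeoff}, $|S|>K(\delta)$ for every $\delta\in[\eps,1/2)$. Let $\delta\to1/2$.
\end{proofof}

\subsection{Tightness of the Distance Bound}

We prove Theorem~\ref{thm:tight} by the construction of \cite{CCLO}. Choose $D$ with $\eps D\ge2$ and $D^{-1/2}\le\eta/2$, such that $D-1$ is a prime congruent to $1$ modulo $4$. By \cite{LPS88}, for infinitely many $n$ there is a $D$-regular graph $H$ on $n$ vertices whose second largest adjacency eigenvalue is at most $2\sqrt{D-1}$. Take $n$ large, and set $\alpha=2^{-D-6}D^{-2}$ and $N=\lceil2\eps n/\alpha\rceil$.

Let $G_0$ be the incidence graph of $H$, with vertices as bits and edges as checks. For $S\subseteq V(H)$, the quantity $c(S)$ is the number of edges of $H$ inside $S$. Splitting the indicator vector of $S$ into its constant part and the orthogonal part, as in \cite{AC88}, gives $2c(S)\le D|S|^2/n+2\sqrt D\,|S|$. Thus for $|S|\le\alpha N\le2\eps n+1$,
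\[
c(S)\le\Big(\frac{|S|}{2n}+\frac1{\sqrt D}\Big)D|S|\le(\eps+\eta)D|S|.
\]
Proposition~\ref{prop:random} gives a graph $G_1$ with $N-n$ bits and $\lceil N/2\rceil$ checks in which $c(S)\le\eps D|S|$ for $|S|\le\alpha N$. Collisions add over disjoint unions, so the disjoint union of $G_0$ and $G_1$ is an $(\alpha N,(1-\eps-\eta)D)$-expander. It has $M=\lceil N/2\rceil+Dn/2$ checks, and $Dn/2\le\frac{\alpha D}{4\eps}N\le N/8$, so $N/2\le M\le2N/3$. The indicator vector of $V(H)$ is a codeword of weight $n\le\frac{\alpha}{2\eps}N$. \qed

\subsection{Proof of Lemma~\ref{lem:tradeoff}}\label{sec:tradeoff}

In place of the random sampling in \cite{CCLO}, we use the usual device of deleting a vertex of minimum degree. Let $s=|S|$. The lemma is immediate for $s\le m$, so it suffices to show that
\[
c(S)\le\eps D\,\frac{s(s-1)}{m-1}\qquad\text{for } s\ge m.
\]
This holds for $s=m$. If $s>m$, then by Fact~\ref{fact:count}(1) some $v\in S$ has at most $2c(S)/s$ edges that are shared in $S$. Deleting $v$ lowers $c$ by exactly the number of these edges. By induction,
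\[
\frac{s-2}{s}\,c(S)\le c(S\setminus\{v\})\le\eps D\,\frac{(s-1)(s-2)}{m-1}.
\]
Multiplying by $s/(s-2)$ completes the proof. \qed

\section{Unique Decoding by Flipping the Top-Ranked Bits}\label{sec:main}

Let $\eps<1/4$. Fix a constant $\delta$ with $\max\{\eps,1/5\}\le\delta<1/4$, and put
\[
\kappa:=\frac{\delta}{1-\delta}\in\Big[\frac14,\frac13\Big),\qquad r_0:=\frac{\delta(1-\delta)}{\eps}(m-1).
\]
Note that $\frac{r_0}{1-\delta}+1=K(\delta)$, and in particular $r_0<N$.

\begin{algorithm}[H]
\caption{Decoding for $\eps<1/4$}\label{alg:main}
\begin{algorithmic}[1]
\State $r\gets r_0$
\While{$r>m/4$}
  \State Flip, all at once, the $\lfloor(1-\kappa)r\rfloor$ bits of highest score, breaking ties arbitrarily.
  \State $r\gets3\kappa r+2$
\EndWhile
\State \Return the output of the decoder of Theorem~\ref{thm:viderman} on the current word.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
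Let $\eps<1/4$ and $\eta>0$. If $\delta$ is close enough to $1/4$, then Algorithm~\ref{alg:main} runs in linear time and corrects any set of at most $(\frac{3\alpha}{16\eps}-\eta)N$ errors.
\end{theorem}

Consider one round, and write $f=|F|$. We first show that a set of top-ranked bits cannot both contain many correct bits and miss many corrupted ones.

\begin{claim}\label{clm:rank}
Suppose $f\le r_0$, and let $T$ be a set of bits such that no bit outside $T$ has a higher score than a bit in $T$. Then
\[
|T\setminus F|\le\kappa f\qquad\text{or}\qquad|F\setminus T|\le2\kappa f+1.
\]
\end{claim}

\begin{proof}
Suppose both fail, and let $k=\lfloor\kappa f\rfloor+1$. Then there are sets $B\subseteq T\setminus F$ and $A\subseteq F\setminus T$ with $|B|=k$ and $|A|=2k$. The average score on $B$ is at least that on $A$, so $u(B)\ge u(A)/2$. By parts (3) and (2) of Fact~\ref{fact:count},
\[
c(F\cup B)\ \ge\ c(F)+u(B)\ \ge\ c(F)+\tfrac12u(A)\ \ge\ Dk.
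\]
Equivalently, $|\Gamma(F\cup B)|\le Df$. On the other hand, $1+\kappa=\frac1{1-\delta}$ gives
\[
\frac{f}{1-\delta}<f+k\le\frac{f}{1-\delta}+1\le K(\delta).
\]
So Lemma~\ref{lem:tradeoff} yields $|\Gamma(F\cup B)|\ge(1-\delta)D(f+k)>Df$, a contradiction.
\end{proof}

Either alternative is enough to make progress.

\begin{claim}\label{clm:round}
If $f\le r\le r_0$, then flipping the $t=\lfloor(1-\kappa)r\rfloor$ bits of highest score leaves at most $3\kappa r+2$ errors.
\end{claim}

\begin{proof}
Let $T$ be the flipped set. The new number of errors is $f'=|T\setminus F|+|F\setminus T|$, and $|F\setminus T|-|T\setminus F|=f-t$. In the first case of Claim~\ref{clm:rank},
\[
f'=2|T\setminus F|+f-t\le(1+2\kappa)r-t\le3\kappa r+1.
\]
In the second case, since $4\kappa-1\ge0$,
\[
f'=2|F\setminus T|+t-f\le(4\kappa-1)r+t+2\le3\kappa r+2.\qedhere
\]
\end{proof}

\begin{proofof}{Theorem~\ref{thm:main}}
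As $\delta\to1/4$ we have $\delta(1-\delta)\to3/16$, so we can fix $\delta$ such that $r_0\ge(\frac{3\alpha}{16\eps}-\eta)N$ for large $N$. While $r>m/4$ and $N$ is large, each round multiplies $r$ by at most $\frac{1+3\kappa}{2}<1$. Since $r_0<m/\eps$, there are only a constant number of rounds. Each takes time $O(DN)$, because the scores lie in $\{0,\dots,D\}$ and can be bucket sorted.

By Claim~\ref{clm:round}, the inequality $|F|\le r\le r_0$ holds after every round. When the loop ends, $|F|\le m/4<(1-3\eps)m$, and Theorem~\ref{thm:viderman} applies.
\end{proofof}

For $\delta=1/4-\beta$, the algorithm makes a single run of $O(\beta^{-1}\log(1/\eps))$ rounds. The algorithm of \cite{CCLO} tries $(1/\beta)^{\Theta(1/\beta)}$ sequences of guesses.

\section{Improved Unique Decoding for $\eps<1/3$}\label{sec:improved}

We now apply the same cancellation to all score thresholds together. Let $\eps<1/3$, fix a constant $\delta\in[\eps,1/3)$, and put $r_1:=\frac{2\delta}{3\eps}(m-1)$. Let $\ell$ be a constant integer with $(3\delta)^\ell\le\eps(1-3\eps)/2$.

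\begin{algorithm}[H]
\caption{Decoding a received word $y$ for $\eps<1/3$}\label{alg:improved}
\begin{algorithmic}[1]
\For{each $(h_1,\dots,h_\ell)\in\{1,\dots,D+1\}^\ell$}
  \State Start from $y$. For $i=1,\dots,\ell$, flip all bits whose current score is at least $h_i$.
  \State Run the decoder of Theorem~\ref{thm:viderman} on the result.
  \State If it outputs a codeword within distance $r_1$ of $y$, \Return that codeword.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:improved}
Let $\eps<1/3$ and $\eta>0$. If $\delta$ is close enough to $1/3$, then Algorithm~\ref{alg:improved} runs in linear time and corrects any set of at most $(\frac{2\alpha}{9\eps}-\eta)N$ errors.
\end{theorem}

\begin{claim}\label{clm:threshold}
If $f=|F|\le r_1$, then for some $h\in\{1,\dots,D+1\}$, flipping all bits of score at least $h$ leaves at most $\min\{f,\,3\delta f+\delta\}$ errors.
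\end{claim}

\begin{proof}
If $f\le3\delta f+\delta$, take $h=D+1$, which flips nothing. Otherwise let $k=\lceil f/2\rceil$, so that $f+k\le\frac{3f+1}{2}\le K(\delta)<N$. Let $B$ consist of the $k$ correct bits of highest score. Let $a_h$ and $b_h$ be the numbers of corrupted and correct bits, respectively, with score at least $h$. Exactly $\min\{b_h,k\}$ bits of $B$ have score at least $h$. So Fact~\ref{fact:count} and Lemma~\ref{lem:tradeoff} give
\[
\sum_{h=1}^D\big(a_h-2\min\{b_h,k\}\big)=u(F)-2u(B)\ge Df-2c(F\cup B)\ge D(f-3\delta f-\delta).
\]
Hence some $h$ has $a_h-2\min\{b_h,k\}\ge f-3\delta f-\delta>0$. Since $a_h\le f\le2k$, the minimum here must be $b_h$. Flipping at this threshold leaves $f-a_h+b_h\le f-(a_h-2b_h)\le3\delta f+\delta$ errors.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:improved}}
Fix $\delta$ so that $r_1\ge(\frac{2\alpha}{9\eps}-\eta)N$ for large $N$. By Claim~\ref{clm:threshold} and $r_1<m/\eps$, some sequence of thresholds leaves at most
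\[
(3\delta)^\ell r_1+\frac{\delta}{1-3\delta}\le\frac{(1-3\eps)m}{2}+O(1)<(1-3\eps)m
\]
errors. For that sequence, Theorem~\ref{thm:viderman} produces the transmitted codeword. No other codeword can be returned, because $2r_1<\frac{4}{9\eps}(m-1)$ is less than the distance, by Theorem~\ref{thm:dist}. The running time is $O((D+1)^\ell\,\ell DN)=O(N)$.
\end{proofof}

\section{Open Questions}\label{sec:open}

\begin{enumerate}
\item Theorem~\ref{thm:improved} reaches $4/9$ of the distance bound. The question from \cite{CCLO} of reaching $1/2$ efficiently is not settled by our methods.
\item Can the radius $\frac{2\alpha}{9\eps}N$ be attained by a deterministic rule that, like Algorithm~\ref{alg:main}, makes no guesses?
\item Does every expander code with $1/3\le\eps<1/2$ admit efficient decoding from a constant fraction of errors?
\end{enumerate}

\appendix

\section{Supplemental Proofs}\label{app}

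Neither argument below is new. The first is Viderman's \cite{Vid13}, shortened by settling for a weaker radius.

\begin{proofof}{Theorem~\ref{thm:viderman}}
Start with $L=\emptyset$ and with $R$ the set of unsatisfied checks. While some bit $v\notin L$ has at least $(1-2\eps)D$ neighbors in $R$, add $v$ to $L$ and its neighbors to $R$. At all times $|\Gamma(L)|\le|R|\le D|F|+2\eps D|L|$. If $|L|$ reached $m$, expansion would give $|F|\ge(1-3\eps)m$. Hence $|L|<m$.

Suppose that $S=F\setminus L$ is nonempty at the end. By Fact~\ref{fact:count}(1) and expansion, some $v\in S$ has at least $(1-2\eps)D$ edges that are not shared in $S$. The check of such an edge either has a neighbor in $L$, or has $v$ as its only neighbor in $F$ and is unsatisfied. In both cases it lies in $R$, so $v$ would have been added. Hence $F\subseteq L$.

Now erase the bits of $L$; all other bits are correct. By Fact~\ref{fact:count}(1) and expansion, every nonempty subset of $L$ has an unshared edge. So as long as erasures remain, some check has exactly one erased neighbor, and it determines that bit. Restore the bit and repeat. On inputs with too many errors, the algorithm simply stops if it gets stuck.

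For the running time, keep for each bit its number of neighbors in $R$, and for each check its number of erased neighbors. Each check enters $R$ at most once and restores at most one bit, and each bit is erased and restored at most once. Each of these events costs time proportional to the degree of the vertex, so the total is $O(DN)$.
\end{proofof}

\begin{proposition}\label{prop:random}
Let $\eps D\ge2$ and $\alpha=2^{-D-6}D^{-2}$. For large $N$ and every $N_1\le N$, there is a graph with $N_1$ bits of degree $D$ and $\lceil N/2\rceil$ checks in which $c(S)\le\eps D|S|$ whenever $|S|\le\alpha N$.
\end{proposition}

\begin{proof}
Let each bit choose $D$ distinct checks uniformly and independently of the other bits. Fix a set $S$ of size $s\le\alpha N$ and reveal its $Ds$ edges one at a time. Given the past, each edge hits a previously hit check with probability at most $2Ds/N$, and $c(S)$ counts these repeats. So $\Pr[c(S)\ge2s]\le2^{Ds}(2Ds/N)^{2s}$. There are at most $(eN/s)^s$ sets of size $s$. The probability that some nonempty $S$ with $|S|\le\alpha N$ has $c(S)\ge2|S|$ is therefore at most
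\[
\sum_{1\le s\le\alpha N}\big(e\,2^{D+2}D^2s/N\big)^s\le\sum_{s\ge1}(e/16)^s<1.
\]
Since $2\le\eps D$, some outcome has the required property.
\end{proof}

\end{document}
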